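\documentclass[journal,10pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

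\begin{document}

\title{Asymptotically Optimal Function Tables for\\ Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many workers privacy costs in linear secure distributed matrix multiplication under the outer-product partition, with $K$ row blocks, $L\leq K$ column blocks, and $T$ colluding workers. Let $\Phi$ be the minimum of $sK+rL+T^2/(rs)$ over real $r,s\geq1$. For $T=o(K)$, we prove that every linear scheme, over any finite field and with any number of masks, needs $KL+(1-o(1))\Phi$ workers. We construct schemes with $KL+\Phi+O(L+T)$ workers. This determines the overhead $N-KL$ up to a factor $1+o(1)$ throughout that range, unless $K$, $L$, and $T^2$ all have the same order. In particular, the best download rate of a linear scheme with $N$ workers is $1-(3+o(1))(T/N)^{2/3}$ when $N^{1/4}\ll T\ll N^{1/2}$. Earlier converses for linear schemes gave an overhead of order only $K+T$. Our construction uses binomials, and it approaches the optimum over fields of polynomial size. We also show that degree tables are not asymptotically optimal: on a range of parameters, every degree table and every cyclic-addition table exceeds the optimal overhead by a constant factor. For all $T=o(KL)$, we prove that the overhead is at least $(2.18-o(1))(KLT^2)^{1/3}$.
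\end{abstract}

\section{Introduction}
\label{sec:introduction}

In secure distributed matrix multiplication (SDMM), the owner of two matrices $A$ and $B$ over $\Fq$ asks $N$ workers to help compute $AB$, and no coalition of $T$ workers may learn anything about the factors. Under the outer-product partition, $A$ is cut into row blocks $A_1,\ldots,A_K$ and $B$ into column blocks $B_1,\ldots,B_L$. The task is then to obtain all $KL$ products $A_kB_\ell$. Transposition exchanges the two sides, so we assume $K\geq L$ throughout.

We use the linear model of Makkonen and Hollanti~\cite{MH}. Worker $i\in[N]=\{1,\ldots,N\}$ is given
\begin{align*}
X_i&=\sum_{k} a_k(i)A_k+\sum_t u_t(i)R_t,\\
Y_i&=\sum_{\ell} b_\ell(i)B_\ell+\sum_t v_t(i)S_t,
\end{align*}
and answers with $X_iY_i$. The coefficients lie in $\Fq$. The masks $R_t$ and $S_t$ are uniform matrices, independent of each other and of the inputs, and we allow any finite number of them. The scheme is \emph{$T$-private} if the matrices held by any $T$ or fewer workers are independent of $(A,B)$, whatever the input distribution. It is \emph{decodable} if each $A_kB_\ell$ is a fixed linear combination of the answers.

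Write $N_q^\star(K,L,T)$ for the least number of workers in a $T$-private decodable scheme over $\Fq$, and $N^\star(K,L,T)$ for its minimum over $q$. Without privacy, $KL$ workers are necessary and sufficient. We therefore call $N-KL$ the \emph{overhead} of a scheme. Its \emph{download rate} is $KL/N$.

D'Oliveira, Gaggero, Jaramillo Gil, L\'opez, Mart\'inez-Reyes, and Vaghasiya~\cite{FT} describe a linear scheme by its \emph{function table}, the array of pointwise products of its coefficient functions. With this description they found $N_q^\star$ for $T=1$, found $N^\star$ to within two workers for $T=2$, and proved that the overhead is always at least $K+L$. The overhead of every known construction becomes much larger than this as $T$ grows.

Two questions arise. How large is the optimal overhead? Can general function tables do substantially better than the degree tables behind most constructions? We answer the first asymptotically for $T=o(K)$, apart from one critical scaling, and we answer the second in the affirmative.

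\subsection{Related Work}

Chang and Tandon~\cite{CT} asked for the best download rate with $N$ workers and $T$ colluders. The GASP codes~\cite{GASP,DT} turned the design of polynomial schemes into a problem about sums of integer exponents, recorded in a degree table. Later constructions include DOG and the cyclic-addition tables of~\cite{CAT}, and the algebraic-geometry codes of~\cite{AG}.

The closest earlier work is by Byrne, D'Oliveira, and Tait~\cite{BDT}. They prove that every integer degree table has overhead at least $(KLT^2)^{1/3}$. For $K=L=T=n$, they show that the best integer degree table has overhead $3n^{4/3}+O(n^{7/6})$. The quantity $(KLT^2)^{1/3}$ and the constant $3$ thus appear in their work. Their bounds count distinct sums, and do not apply to other linear schemes. For general linear schemes, the known lower bounds on the overhead are $K+L$~\cite{FT} and, for MDS masks, $K+2T-1$~\cite{MH}.

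Our converse builds on the proof of Pl\"unnecke's inequality by Petridis~\cite{Petridis}. Lecouvey~\cite{Lecouvey} and Beck and Lecouvey~\cite{BL} developed such estimates for subspaces of algebras, and versions for sumsets with a set removed are due to Ruzsa~\cite{Ruzsa}. We need a version that works modulo subspaces and in the presence of zero divisors, and we prove it in full.

\subsection{Summary of Results}

We prove the following.

\begin{itemize}
\item For $T=o(K)$, every linear scheme has overhead at least $(1-o(1))\Phi$, where $\Phi$ is the explicit function in \eqref{eq:phi_cases}. For $K=L=n$ and $T\sim n^{3/4}$, for instance, the lower bound rises from $2n$ to $(3-o(1))n^{7/6}$, which is tight.

\item A function table made of binomials has overhead $\Phi+O(L+T)$. Fields of polynomial size cost only a further factor arbitrarily close to one.

\item The optimal download rate is $1-(3+o(1))(T/N)^{2/3}$ for $N^{1/4}\ll T\ll N^{1/2}$.

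\item On a range of parameters, addition tables over all abelian groups miss the optimal overhead by a constant factor.
\end{itemize}

Two cases remain open. When $T$ is comparable to $K$ or larger, our converse has the constant $2.18$ in place of $3$; this includes $K=L=T$. When $T^2>L$ and both $K$ and $T^2$ are $O(L)$, our bounds also differ by a constant factor.

\section{Main Results}
\label{sec:main}

We first recall what we need about function tables, and then state the theorems. We write $f\ll g$ for $f=o(g)$.

\subsection{Function Tables}

The coefficients $a_k,b_\ell,u_t,v_t$ are elements of the algebra $\Fq^{[N]}$ of functions on the workers. Let $\cA,\cB,\cU,\cV$ be their respective spans. The product $\cX\cY$ of two subspaces is the span of all pointwise products of their elements. The \emph{nuisance space} is
\[
\cN=\cA\cV+\cU\cB+\cU\cV.
\]
We write $\cX|_\tau$ for the restriction of $\cX$ to $\tau\subseteq[N]$. We use the two criteria of \cite[Theorems 1 and 2]{FT}, in which the number of masks plays no role.

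\begin{itemize}
\item[(D)] A scheme is decodable exactly when the $KL$ functions $a_kb_\ell$ are linearly independent modulo $\cN$.
\item[(P)] A scheme is $T$-private exactly when $\cA|_\tau\subseteq\cU|_\tau$ and $\cB|_\tau\subseteq\cV|_\tau$ for all $\tau$ with $|\tau|\leq T$.
\end{itemize}

By (D), the overhead is at least $\dim\cN$.

\subsection{The Optimal Overhead}

Define
\begin{equation}
\label{eq:phi}
\Phi=\Phi(K,L,T)=\min_{r,s\geq1}\Bigl(sK+rL+\frac{T^2}{rs}\Bigr),
\end{equation}
where $r$ and $s$ are real. The objective is convex in $(\log r,\log s)$, and the first-order conditions give
\begin{equation}
\label{eq:phi_cases}
\Phi=
\begin{cases}
K+L+T^2, & T\sqrt L\leq L,\\
K+2T\sqrt L, & L\leq T\sqrt L\leq K,\\
3(KLT^2)^{1/3}, & K\leq T\sqrt L.
\end{cases}
\end{equation}
With $g=(KLT^2)^{1/3}$, the minimizers $(r,s)$ in the three cases are $(1,1)$, $(T/\sqrt L,1)$, and $(g/L,g/K)$. In every case $\Phi\geq K+L$ and $\Phi\geq3g$.

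\begin{theorem}[Optimal overhead]
\label{thm:main}
Let $K,L,T$ vary so that $T/K\to0$. Suppose that either $T^2\leq L$ or $\max\{K,T^2\}/L\to\infty$. Then
\[
N^\star(K,L,T)=KL+(1+o(1))\,\Phi(K,L,T).
\]
The same formula holds for $N_q^\star$ whenever $\log q/\log K\to\infty$.
\end{theorem}

The theorem combines a converse and a construction, both of which are non-asymptotic.

\begin{theorem}[Converse]
\label{thm:converse}
If $T\leq K/8$, then every $T$-private decodable scheme, over any finite field, satisfies
\[
N\geq KL+\frac{\Phi}{1+8(T/K)^{1/9}}.
\]
\end{theorem}

The three terms in \eqref{eq:phi} correspond to the three summands of $\cN$. A scheme can try to save workers by making these summands overlap, and the main work in the proof is to show that the saving is of lower order.

\begin{theorem}[Construction]
\label{thm:construction}
Let $T\leq KL$.
\begin{enumerate}
\item[(a)] For all sufficiently large $q$, there is a $T$-private decodable scheme over $\Fq$ with exactly $T$ masks per side and
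\[
N\leq KL+\Phi+4L+16T.
\]
\item[(b)] There is an absolute constant $C$ such that, for $0<\eta\leq1$ and $q\geq(2KL)^{C/\eta^2}$,
\[
N_q^\star\leq KL+(1+\eta)^2(\Phi+4L+16T).
\]
\end{enumerate}
If $T^2\leq L$, the term $4L$ may be omitted from both bounds.
\end{theorem}

By part (a), the formula for $N^\star$ in Theorem~\ref{thm:main} also holds in the model of~\cite{FT}, which fixes the number of masks at $T$.

\subsection{Degree Tables Are Not Optimal}

\begin{definition}
An \emph{addition table} consists of subsets $\mathsf A,\mathsf B,\mathsf U,\mathsf V$ of an abelian group, of sizes $K,L,T,T$, such that the $KL$ sums $a+b$ with $a\in\mathsf A$ and $b\in\mathsf B$ are distinct and lie outside
\[
(\mathsf A+\mathsf V)\cup(\mathsf U+\mathsf B)\cup(\mathsf U+\mathsf V).
\]
Its \emph{overhead} is the size of this union.
\end{definition}

The groups $\mathbb Z$, $\mathbb Z/m\mathbb Z$, and $\mathbb Z^d$ give degree tables, cyclic-addition tables, and multivariate degree tables. The associated schemes use one worker for each distinct entry.

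\begin{theorem}[Separation]
\label{thm:separation}
Fix $0<c<1$, and let $\sqrt L\ll T\ll L$ and $K\sim cT\sqrt L$. Then
\[
N^\star(K,L,T)-KL=(3c^{1/3}+o(1))\,T\sqrt L,
\]
whereas every addition table has overhead at least
\[
\Bigl(\min_{s\in\{1,2,\ldots\}}\Bigl(cs+\frac2{\sqrt s}\Bigr)-o(1)\Bigr)T\sqrt L.
\]
The second constant is strictly larger than the first unless $c^{-2/3}$ is an integer.
\end{theorem}

In effect, an addition table must take $s$ in \eqref{eq:phi} to be an integer, and a function table need not. The loss is modest, about three percent of the overhead at $c=2-\sqrt2$, but no choice of exponents or of group removes it.

\subsection{Larger Coalitions and the Download Rate}

A weaker constant holds without the assumption $T=o(K)$.

\begin{theorem}
\label{thm:all_T}
If $T=o(KL)$, then every $T$-private decodable scheme satisfies
\[
N\geq KL+(108^{1/6}-o(1))(KLT^2)^{1/3},
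\]
where $108^{1/6}>2.18$.
\end{theorem}

Let $R^\star(N,T)$ be the largest value of $KL/N$ over all $K,L$ with $N^\star(K,L,T)\leq N$.

\begin{corollary}
\label{cor:rate}
If $N^{1/4}\ll T\ll N^{1/2}$, then
\[
R^\star(N,T)=1-(3+o(1))(T/N)^{2/3}.
\]
In the wider range $N^{1/4}\ll T\ll N$, the ratio of $1-R^\star(N,T)$ to $(T/N)^{2/3}$ lies between $108^{1/6}-o(1)$ and $3+o(1)$.
\end{corollary}

\section{Examples}
\label{sec:examples}

The first example explains the formula for $\Phi$, and the second shows how $s$ can be fractional. Both use polynomials in $x,y,w$, to be evaluated at general points as in Section~\ref{sec:construction}. Put
\[
\cM(\rho,h)=\Span\{x^iy^j:0\leq i<\rho,\ 0\leq j<h\}.
\]
The mask polynomials will be multiples of $w$, and the data polynomials will not involve $w$. Condition (D) then asks only that the products $a_kb_\ell$ be linearly independent.

\subsection{A Monomial Table}
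\label{sec:monomial}

Let $r$ and $s$ be divisors of $T$ with $rs\leq T$, and take
\begin{align*}
\cA&=\cM(K,1),& \cU&=w\cM(r,T/r),\\
\cB&=\cM(1,L),& \cV&=w\cM(T/s,s).
\end{align*}
The desired entries are $KL$ distinct monomials, and
\begin{align*}
\dim\cA\cV&=s(K+T/s-1),\\
\dim\cU\cB&=r(L+T/r-1),\\
\dim\cU\cV&=(r+T/s-1)(s+T/r-1).
\end{align*}
The overhead is therefore at most $sK+rL+T^2/(rs)+O(T)$. This is a bivariate form of the periodic exponent patterns in~\cite{CAT,BDT}.

\subsection{A Binomial Table with $s=3/2$}

Let $K=8n^5$, $L=6n^4$, and $T=6n^3$, so that $\Phi=36n^5$. Let $\cA$ be spanned by the powers $x^i$ with $0\leq i<12n^5$ and $i\not\equiv2\pmod3$. Let $\cB$ be spanned by
\[
y^{2j},\qquad (x+y)y^{2j},\qquad xy\cdot y^{2j}\qquad(0\leq j<2n^4).
\]
Each triple occupies only two powers of $y$.

A relation among the desired entries would give $f_0,f_1,f_2\in\cA$, not all zero, with $f_0+(x+y)f_1+xyf_2=0$. This forces $f_1=-xf_2$ and $f_0=x^2f_2$. Since $\cA$ does not use three consecutive exponents, $f_2=0$, a contradiction. The table is therefore decodable.

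Take $\cV=w\cM(T,1)$ and $\cU=w\cM(3n,2n^2)$. Each summand of $\cN$ has dimension at most $12n^5+O(n^4)$, so the overhead is at most $36n^5+O(n^4)$. By Theorem~\ref{thm:separation}, an addition table needs at least $(16+12\sqrt3-o(1))n^5$, which is about $36.78n^5$.

\section{A Triangle Inequality Modulo Subspaces}
\label{sec:triangle}

In this section all spaces are arbitrary subspaces of $\Fq^{[N]}$. We write
\[
\dim(\cX\mid\cY)=\dim(\cX+\cY)-\dim\cY
\]
for the dimension of $\cX$ modulo $\cY$. The first lemma follows the method of Petridis~\cite{Petridis}.

\begin{lemma}[A subspace of slow growth]
\label{lem:growth}
Let $\cW,\cG,\cC$ be subspaces and let $\kappa\geq0$. There is a subspace $\cX\subseteq\cW$ with the following properties.
\begin{enumerate}
\item[(i)] For all subspaces $\cE$ and $\cF$,
\[
\dim(\cX\cG\cE\mid\cC\cE+\cG\cF)\leq\kappa\dim(\cX\cE\mid\cF).
\]
\item[(ii)] $\kappa(\dim\cW-\dim\cX)\leq\dim(\cW\cG\mid\cC)$.
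\item[(iii)] If $\cW\neq0$ and $\kappa\dim\cW=\dim(\cW\cG\mid\cC)$, then $\cX\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the subspaces of $\cW$ that minimize
\[
\psi(\cX)=\dim(\cX\cG\mid\cC)-\kappa\dim\cX,
\]
choose one of largest dimension. The inequality $\psi(\cX)\leq\psi(\cW)$ gives (ii). Under the hypothesis of (iii) we have $\psi(\cW)=\psi(0)$, so the zero space is not the largest minimizer.

Minimality also gives, for every subspace $\cX'\subseteq\cX$,
\begin{equation}
\label{eq:minimal}
\dim(\cX\cG\mid\cX'\cG+\cC)\leq\kappa(\dim\cX-\dim\cX').
\end{equation}
Choose a basis $e_1,\ldots,e_m$ of $\cE$, and put
\begin{align*}
\cE_i&=\Span\{e_1,\ldots,e_i\},\\
\cX_i&=\{f\in\cX:fe_i\in\cX\cE_{i-1}+\cF\},\\
\cH_i&=\cX\cG\cE_i+\cC\cE+\cG\cF.
\end{align*}
By the rank--nullity theorem,
\[
\dim\cX-\dim\cX_i=\dim(\cX\cE_i\mid\cX\cE_{i-1}+\cF).
\]
Multiplication by $e_i$ induces a surjection from $\cX\cG+\cC$ onto $\cH_i/\cH_{i-1}$, and its kernel contains $\cX_i\cG+\cC$. Hence \eqref{eq:minimal} gives
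\[
\dim\cH_i-\dim\cH_{i-1}\leq\kappa\dim(\cX\cE_i\mid\cX\cE_{i-1}+\cF).
\]
Both sides telescope when summed over $i$, and (i) follows.
\end{proof}

Two applications of the lemma give the inequality behind both converses. It allows us to discount a subspace $\cC$ from $\cA\cV$ and a subspace $\cD$ from $\cU\cB$, at the price of two error terms.

\begin{proposition}
\label{prop:triangle}
Let $\cA,\cB,\cC,\cD,\cU,\cV$ be subspaces, with $\cU$ and $\cV$ nonzero. There are nonzero $u\in\cU$ and $v\in\cV$ such that
\begin{align*}
\dim(uv\cA\cB)\leq{}&
\frac{\dim(\cA\cV\mid\cC)\,\dim(\cU\cB\mid\cD)\,\dim\cU\cV}{\dim\cU\,\dim\cV}\\
&+\dim\cC\cB+\dim\cA\cV\cD.
\end{align*}
\end{proposition}

\begin{proof}
Put
\[
\kappa_1=\frac{\dim(\cA\cV\mid\cC)}{\dim\cV},\qquad
\kappa_2=\frac{\dim(\cU\cB\mid\cD)}{\dim\cU}.
\]
Apply Lemma~\ref{lem:growth} to $(\cV,\cA,\cC,\kappa_1)$ and to $(\cU,\cB,\cD,\kappa_2)$. This gives nonzero subspaces $\cX\subseteq\cV$ and $\cY\subseteq\cU$. Choose nonzero $v\in\cX$ and $u\in\cY$.

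Property (i) for $\cY$, with $\cE=\cX$ and $\cF=0$, gives
\[
\dim(u\cX\cB\mid\cD\cX)\leq\dim(\cY\cB\cX\mid\cD\cX)\leq\kappa_2\dim\cU\cV.
\]
Property (i) for $\cX$, with $\cE=u\cB$ and $\cF=\cD\cX$, then gives
\[
\dim(u\cX\cA\cB\mid u\cC\cB+\cA\cD\cX)\leq\kappa_1\kappa_2\dim\cU\cV.
\]
Finally, $uv\cA\cB\subseteq u\cX\cA\cB$, $\dim(u\cC\cB)\leq\dim\cC\cB$, and $\cA\cD\cX\subseteq\cA\cV\cD$.
\end{proof}

\section{The Converse}
\label{sec:converse}

Fix a $T$-private decodable scheme and let $\nu=N-KL$ be its overhead. Every subspace of $\cN$ has dimension at most $\nu$.

\subsection{Consequences of Privacy}

\begin{lemma}[Normalization]
\label{lem:normalization}
After passing to a finite extension field, and without changing $N$, we may assume that $\dim\cU=\dim\cV=T$.
\end{lemma}

\begin{proof}
We have $\cA\not\subseteq\cU$, since otherwise $\cA\cB\subseteq\cN$. Let $d=\dim\cU$. Then $\cA+\cU$ has rank $d+1$ on some set of $d+1$ workers, and (P) forces $d\geq T$.

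Conditions (D) and (P) are statements about ranks, so they survive extension of the field. Each space $\cU|_\tau$ with $|\tau|\leq T$ has dimension at most $T$. A general $T$-dimensional subspace of $\cU$ therefore maps onto all of these finitely many spaces, and such a subspace exists over a large enough extension. Replacing $\cU$ by it preserves (P). It also preserves (D), because $\cN$ can only shrink. We treat $\cV$ in the same way.
\end{proof}

We assume this normalization from now on. The scheme can then be written with $T$ masks per side, so \cite[Theorem 4]{FT} applies and gives
\begin{equation}
\label{eq:basic}
\nu\geq K+L.
\end{equation}

The functions $u$ and $v$ in Proposition~\ref{prop:triangle} may vanish at many workers. Privacy implies that we lose little by multiplying by them.

\begin{lemma}[Cancellation]
\label{lem:cancellation}
For all nonzero $u\in\cU$ and $v\in\cV$, and all subspaces $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$,
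\[
\dim(uv\cA'\cB')\geq\dim\cA'\,\dim\cB'-2\nu.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the zero set of $v$, and let $d=\dim\cV|_\sigma$. Then $d\leq T-1$. If $\cB|_\sigma\not\subseteq\cV|_\sigma$, then $\cB+\cV$ has rank $d+1$ on some $d+1$ workers in $\sigma$, which contradicts (P). Hence $(\cA\cB)|_\sigma\subseteq(\cA\cV)|_\sigma$, and this space has dimension at most $\nu$. The same bound holds on the zero set $\sigma'$ of $u$.

A function annihilated by $uv$ is determined by its restrictions to $\sigma$ and $\sigma'$. Multiplication by $uv$ on $\cA\cB$ thus has a kernel of dimension at most $2\nu$. By (D), $\dim\cA'\cB'=\dim\cA'\dim\cB'$.
\end{proof}

\subsection{Controlling the Error Terms}

Let $0<\eps\leq1/2$. We discard at most an $\eps$-fraction of each mask space in order to make certain triple products small. Apply Lemma~\ref{lem:growth} with $\cC=0$ and $\kappa=\nu/(\eps T)$, first to $(\cW,\cG)=(\cU,\cB+\cV)$ and then to $(\cW,\cG)=(\cV,\cA+\cU)$. In both cases $\cW\cG\subseteq\cN$. By (ii), the resulting spaces $\cU_0\subseteq\cU$ and $\cV_0\subseteq\cV$ satisfy
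\[
\dim\cU_0\geq(1-\eps)T,\qquad\dim\cV_0\geq(1-\eps)T.
\]
Define
\[
\cD=\cU_0\cV_0,\qquad \cC=\cU_0\cB+\cD,\qquad \cC'=\cA\cV_0+\cD.
\]
Use (i) with $\cF=0$, taking $\cE=\cB$ for $\cU_0$ and $\cE=\cA$ for $\cV_0$. Since $\cU_0\cB$ and $\cA\cV_0$ lie in $\cN$, we obtain
\begin{equation}
\label{eq:errors}
\dim\cC\cB\leq\frac{\nu^2}{\eps T},\qquad
\dim\cA\cD\leq\dim\cA\cC'\leq\frac{\nu^2}{\eps T}.
\end{equation}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $\eps=(T/K)^{1/3}\leq1/2$. By \eqref{eq:basic},
\begin{equation}
\label{eq:T_small}
T=\eps^3K\leq\eps^3\nu.
\end{equation}

We first trim the data space as well. Apply Lemma~\ref{lem:growth} to $(\cA,\cV,0,\nu/(\eps K))$. This gives $\cA_0\subseteq\cA$ with $\dim\cA_0\geq(1-\eps)K$. By (i) and \eqref{eq:errors},
\begin{equation}
\label{eq:fourfold}
\dim\cA_0\cV\cD\leq\frac{\nu}{\eps K}\dim\cA_0\cD\leq\frac{\nu^3}{\eps^2KT}.
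\end{equation}
This estimate is the reason for assuming that $T$ is small compared with $K$.

Put
\begin{gather*}
d_1=\dim(\cA_0\cV_0\mid\cC),\qquad d_2=\dim(\cU_0\cB\mid\cD),\\
d_3=\dim\cD.
\end{gather*}
These are the dimensions of the successive quotients in the chain $0\subseteq\cD\subseteq\cC\subseteq\cA_0\cV_0+\cC$ of subspaces of $\cN$. Hence
\begin{equation}
\label{eq:sum}
d_1+d_2+d_3\leq\nu.
\end{equation}

We next bound their product from below. Apply Proposition~\ref{prop:triangle} to $\cA_0,\cB,\cC,\cD,\cU_0,\cV_0$, and let $u\in\cU_0$ and $v\in\cV_0$ be the functions it provides. With Lemma~\ref{lem:cancellation}, \eqref{eq:errors}, and \eqref{eq:fourfold}, we get
\[
(1-\eps)KL\leq\frac{d_1d_2d_3}{(1-\eps)^2T^2}+2\nu+\frac{\nu^2}{\eps T}+\frac{\nu^3}{\eps^2KT}.
\]
By \eqref{eq:T_small}, the last three terms add up to at most
\[
(2\eps^6+\eps^2+\eps)\frac{\nu^3}{T^2}\leq\frac{2\eps\nu^3}{T^2}.
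\]
Thus $(1-\eps)^3KLT^2\leq d_1d_2d_3+2\eps\nu^3$. We have $(1-\eps)^{-3}\leq1+14\eps\leq8$, and \eqref{eq:sum} gives $d_1d_2d_3\leq\nu^3/27$. Therefore
\begin{equation}
\label{eq:product}
KLT^2\leq d_1d_2d_3+17\eps\nu^3.
\end{equation}

To finish, we use the following restatement of \eqref{eq:phi}: if $p_1\geq K$, $p_2\geq L$, and $p_1p_2p_3\geq KLT^2$, then $\Phi\leq p_1+p_2+p_3$.

Suppose first that $KLT^2<\eps\nu^3$. With $g=(KLT^2)^{1/3}$, take $(p_1,p_2,p_3)=(K+g,L+g,g)$. Then \eqref{eq:basic} gives $\Phi\leq(1+3\eps^{1/3})\nu$, as required.

Suppose now that $KLT^2\geq\eps\nu^3$. Then
\begin{equation}
\label{eq:small_kernel}
\frac{\nu^2}{\eps TK}\leq\frac{\nu^2}{\eps TL}\leq\frac{KT}{\eps^2\nu}=\frac{\eps K^2}{\nu}\leq\eps\nu.
\end{equation}
Let
\[
\cA'=\{a\in\cA_0:va\in\cC\},\qquad
\cB'=\{b\in\cB:ub\in\cD\}.
\]
Then $d_1\geq\dim\cA_0-\dim\cA'$ and $d_2\geq L-\dim\cB'$. Moreover, $uv\cA'\cB\subseteq u\cC\cB$ and $uv\cA_0\cB'\subseteq v\cA\cD$. By Lemma~\ref{lem:cancellation} and \eqref{eq:errors}, both $L\dim\cA'$ and $\dim\cA_0\dim\cB'$ are at most
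\[
\frac{\nu^2}{\eps T}+2\nu\leq\frac{2\nu^2}{\eps T}.
\]
Since $\dim\cA_0\geq K/2$, \eqref{eq:small_kernel} gives $\dim\cA'\leq2\eps\nu$ and $\dim\cB'\leq4\eps\nu$. Consequently,
\[
d_1\geq K-3\eps\nu,\qquad d_2\geq L-4\eps\nu.
\]

Set $\delta=(17\eps)^{1/3}$, so that $\delta\geq4\eps$, and put $p_i=d_i+\delta\nu$. Then $p_1\geq K$ and $p_2\geq L$. By \eqref{eq:product},
\[
p_1p_2p_3\geq d_1d_2d_3+\delta^3\nu^3\geq KLT^2.
\]
Hence \eqref{eq:sum} gives $\Phi\leq(1+3\delta)\nu\leq(1+8\eps^{1/3})\nu$.
\end{proof}

For larger $T$, the bound \eqref{eq:fourfold} is too weak. We avoid it by discounting only one subspace.

\begin{proof}[Proof of Theorem~\ref{thm:all_T}]
Let $g=(KLT^2)^{1/3}$ and $\eps=(T/g)^{1/2}=(T/KL)^{1/6}$, so that $\eps\to0$. We may assume $\eps\leq1/2$ and $\nu\leq3g$. Put
\[
d=\dim(\cA\cV_0\mid\cC),\qquad d'=\dim(\cU_0\cB\mid\cC').
\]
Then $d+\dim\cC\leq\nu$. Since $\cD\subseteq\cC'$, we also have $d'+\dim\cD\leq\dim\cC$, and so $d+d'+\dim\cD\leq\nu$.

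This proof does not use $K\geq L$, and \eqref{eq:errors} is symmetric in the two sides. We may thus assume $d\leq d'$. Then
\[
\dim\cU_0\cB\leq\nu-d,\qquad\dim\cU_0\cV_0\leq\nu-2d.
\]
Apply Proposition~\ref{prop:triangle} to $\cA,\cB,\cC,0,\cU_0,\cV_0$. With Lemma~\ref{lem:cancellation} and \eqref{eq:errors}, it gives
\[
KL\leq\frac{d(\nu-d)(\nu-2d)}{(1-\eps)^2T^2}+\frac{\nu^2}{\eps T}+2\nu.
\]
The maximum of $d(\nu-d)(\nu-2d)$ on $0\leq d\leq\nu/2$ is $\nu^3/\sqrt{108}$. Multiplying by $T^2/g^3$ and using $T=\eps^2g$, we obtain
\[
1\leq\frac{(\nu/g)^3}{(1-\eps)^2\sqrt{108}}+9\eps+6\eps^4.
\]
Hence $\nu/g\geq108^{1/6}-o(1)$.
\end{proof}

\section{The Binomial Construction}
\label{sec:construction}

We now extend the second example to every real $s\geq1$. The exponents of $\cA$ are spread out by a factor $s$, and $\cB$ is compressed into about $L/s$ powers of $y$. In this section, blocks are indexed from zero.

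\subsection{The Data Functions}

Assume $q>L$, and choose distinct nonzero $c_0,\ldots,c_{L-1}\in\Fq$. Put
\[
e_i=x^{\lfloor s\rfloor-\lfloor si\rfloor}y^i,\qquad i_\ell=\lfloor\ell/s\rfloor.
\]
For $0\leq k<K$ and $0\leq\ell<L$, define
\[
a_k=x^{\lfloor sk\rfloor},\qquad
b_\ell=x^\ell\,(e_{i_\ell}+c_\ell e_{i_\ell+1}).
\]
For $i\in\{i_\ell,i_\ell+1\}$, the integer $\ell-\lfloor si\rfloor$ lies in $[-s,s+1)$. Thus $b_\ell$ is a polynomial, and
\begin{equation}
\label{eq:degrees}
\deg_xb_\ell<2s+1,\qquad\deg_yb_\ell<L/s+1.
\end{equation}

\begin{lemma}[Decodability]
\label{lem:independent}
The $KL$ polynomials $a_kb_\ell$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose not, and take a minimal dependent subfamily. The Laurent monomials $x^de_i$ are distinct for distinct pairs $(d,i)$. Hence $d=\lfloor sk\rfloor+\ell$ is constant on the subfamily. Since $s\geq1$, its members have distinct indices $k$ and distinct indices $\ell$. After division by $x^d$, they are the vectors $e_{i_\ell}+c_\ell e_{i_\ell+1}$.

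By minimality, the values $i_\ell$ that occur form an interval $\{p,\ldots,p+m-1\}$. Otherwise the subfamily would split into two parts with disjoint supports.

Assign to the member $(k,\ell)$ the integer $j=\lceil d/s\rceil-k$. Both $j$ and $\ell/s$ lie in $[d/s-k,\,d/s-k+1)$, so $j\in\{i_\ell,i_\ell+1\}$. Different members receive different integers in $\{p,\ldots,p+m\}$. The subfamily therefore has at most $m+1$ members.

On the other hand, $e_p$ and $e_{p+m}$ must cancel in the relation, so each of the values $p$ and $p+m-1$ is taken by $i_\ell$ at least twice. If $m\geq2$, this gives at least $m+2$ members, a contradiction. If $m=1$, there are exactly two members, $e_p+c_\ell e_{p+1}$ and $e_p+c_{\ell'}e_{p+1}$. They are independent because $c_\ell\neq c_{\ell'}$.
\end{proof}

\subsection{The Mask Functions}

Let $(r,s)$ be the minimizer in \eqref{eq:phi}. The formulas after \eqref{eq:phi_cases} show that $rs\leq T$ when $T\leq KL$. Put $\rho=\lceil rs\rceil$ and $h=\lceil T/\rho\rceil$, so that $s\leq\rho\leq T$. For $0\leq\eta\leq1$, let
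\[
\cM_0=\cM(\rho,h),\qquad
\cM_1=\cM(\lfloor\eta\rho\rfloor+1,\lfloor\eta h\rfloor+1).
\]
Then $\dim\cM_0\geq T$ and $\dim\cM_1\geq\eta^2T$. Define
\[
\cU=w\cM_0\cM_1,\qquad\cV=w\cM(T,1).
\]

\begin{lemma}[Nuisance dimension]
\label{lem:count}
For these spaces of polynomials,
\[
\dim\cN\leq(1+\eta)^2(\Phi+4L+16T).
\]
\end{lemma}

\begin{proof}
We have $\cM_0\cM_1=\cM(\rho',h')$ with $\rho'\leq(1+\eta)\rho$ and $h'\leq(1+\eta)h$. Counting monomials and using \eqref{eq:degrees} gives
\begin{align*}
\dim\cA\cV&\leq sK+T,\\
\dim\cU\cB&\leq(1+\eta)^2(\rho+2s+1)(L/s+h+1),\\
\dim\cU\cV&\leq(1+\eta)^2h(\rho+T).
\end{align*}
Moreover,
\begin{align*}
(\rho+2s+1)L/s&\leq rL+4L,\\
(\rho+2s+1)(h+1)&\leq4\rho(T/\rho+2)\leq12T,\\
h(\rho+T)&\leq(T/\rho+1)(\rho+T)\\
&\leq T^2/(rs)+3T.
\end{align*}
Adding these estimates proves the lemma.
\end{proof}

\subsection{Choosing the Worker Points}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
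For part (a), take $\eta=0$ and replace $\cU$ by the span of $T$ of its monomials. For part (b), keep $\cU$ as defined. Every nuisance polynomial is a multiple of $w$, and no desired polynomial involves $w$. By Lemma~\ref{lem:independent}, the entries of the table span a space of dimension
\[
N=KL+\dim\cN.
\]
Lemma~\ref{lem:count} gives the required bound on $N$. Both $N$ and the largest total degree $\Delta$ of an entry are at most $(2KL)^{O(1)}$.

Assign to the $N$ workers independent uniform points of $\Fq^3$. We impose three conditions: evaluation is injective on the span of the table, the $x$-coordinates are distinct, and the $w$-coordinates are nonzero. The evaluation determinant of linearly independent polynomials is a nonzero polynomial in the points. By the Schwartz--Zippel lemma, the conditions fail with probability at most $(2KL)^{O(1)}/q$. The first gives (D). The other two give $\cV|_\tau=\Fq^\tau$ for $|\tau|\leq T$. To obtain (P), it remains to arrange that
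\begin{equation}
\label{eq:onto}
\cU|_\tau=\Fq^\tau\qquad\text{whenever }|\tau|\leq T.
\end{equation}

In part (a), condition \eqref{eq:onto} is the nonvanishing of $\binom NT$ further evaluation determinants. All the conditions therefore hold with positive probability when $q$ is large.

For part (b), fix a set $\tau$ of size $t$ with $1\leq t\leq T$, and fix $\cM\in\{\cM_0,\cM_1\}$. Reveal the points of $\tau$ one at a time. Call a step \emph{wasted} if the rank of $\cM$ on the revealed points is below $\dim\cM$ and does not increase. While the rank is below $\dim\cM$, some nonzero polynomial in $\cM$ vanishes at all revealed points, and a wasted step requires the new point to be one of its zeros. Each step is thus wasted with conditional probability at most $\Delta/q$.

For $q\geq\Delta(12N)^{2/\eta^2}$, the probability of at least $\eta^2t/2$ wasted steps is at most
\[
2^t(\Delta/q)^{\eta^2t/2}\leq(6N)^{-t}.
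\]
Summing over both spaces and all $\tau$ gives at most $2\sum_{t\geq1}6^{-t}=2/5$. If $C$ is large enough, there is therefore a choice of points that satisfies the three earlier conditions and, for every such $\tau$,
\begin{align*}
\dim\cM_0|_\tau&>t-\eta^2t/2,\\
\dim\cM_1|_\tau&\geq\min\{t-\eta^2t/2,\ \eta^2T\}\geq\eta^2t/2.
\end{align*}

We conclude with the product argument of van Lint and Wilson~\cite{vLW}. Suppose that \eqref{eq:onto} fails. Since the $w$-coordinates are nonzero, some nonzero vector $\lambda$, with support $\tau$ of size $t\leq T$, is orthogonal to $\cM_0\cM_1$. Then $\cM_0|_\tau$ and $\cM_1|_\tau$ are orthogonal under the nondegenerate form $(f,f')\mapsto\sum_{i\in\tau}\lambda(i)f(i)f'(i)$. Their dimensions must add up to at most $t$, a contradiction.

Finally, suppose that $T^2\leq L$. Use the table of Section~\ref{sec:monomial} with $r=s=1$. Its nuisance dimension is at most $K+L+T^2+2T=\Phi+2T$. Condition \eqref{eq:onto} holds as soon as the $y$-coordinates are also distinct, which proves both parts without the term $4L$.
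\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:converse} gives the lower bound over every field. For the upper bound, note that $T=o(\Phi)$ because $\Phi\geq K$. Also,
\[
\Phi/L\geq\max\{K/L,\ 3(T^2/L)^{1/3}\}.
\]
Hence either $L=o(\Phi)$, or $T^2\leq L$ and the term $4L$ is absent. Theorem~\ref{thm:construction}(a) now gives the formula for $N^\star$. For $N_q^\star$, apply part (b) with $\eta^2=C\log(2KL)/\log q$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Let $G=(NT^2)^{1/3}$. In the range $N^{1/4}\ll T\ll N$, we have $\sqrt N+T\ll G\ll N$. Take $K=L$ as large as possible subject to
\[
K^2+3G+4\sqrt N+16T\leq N.
\]
For large $N$ we have $K\leq T^2$ and $T\leq K^2$. Thus $\Phi\leq3G$, and Theorem~\ref{thm:construction} gives $N^\star(K,K,T)\leq N$. Hence $R^\star\geq1-(3+o(1))G/N$.

It follows that an optimal pair $(K,L)$ has $KL\sim N$. Theorem~\ref{thm:all_T} gives $N-KL\geq(108^{1/6}-o(1))G$. If $T\ll\sqrt N$, then $T\ll\sqrt{KL}\leq K$, and Theorem~\ref{thm:converse} gives $N-KL\geq(3-o(1))G$.
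\end{proof}

\section{The Lower Bound for Addition Tables}
\label{sec:separation}

We first show that a translate of a data set contains few nuisance sums.

\begin{lemma}
\label{lem:collisions}
Consider an addition table with overhead $\nu$. Let $\mathsf W$ be a finite subset of the group and let $\gamma$ be a group element. At most $|\mathsf W|\nu/L$ pairs $(u,w)\in\mathsf U\times\mathsf W$ satisfy $u+w\in\mathsf A+\gamma$. At most $|\mathsf W|\nu/K$ pairs $(v,w)\in\mathsf V\times\mathsf W$ satisfy $v+w\in\mathsf B+\gamma$.
\end{lemma}

\begin{proof}
Given a pair with $u+w=a+\gamma$ and any $b\in\mathsf B$, record $(w,u+b)\in\mathsf W\times(\mathsf U+\mathsf B)$. The record determines $a+b=w+(u+b)-\gamma$. It therefore determines $b$, and then $u$. There are at most $|\mathsf W|\nu$ records, which proves the first claim. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
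The hypotheses give $L\to\infty$, $T/K\to0$, $K/L\to\infty$, and eventually $K\leq T\sqrt L$. The formula for $N^\star$ follows from Theorem~\ref{thm:main}.

Consider an addition table with overhead $\nu$. We may assume $\nu\leq(c+2)T\sqrt L$, since otherwise there is nothing to prove. Let $\mathsf V'\subseteq\mathsf V$ be a largest subset for which the translates $\mathsf A+v$, $v\in\mathsf V'$, are pairwise disjoint. Put $s=|\mathsf V'|$. Then $sK\leq\nu$, so $s=O(1)$.

Every group element has at most $s$ representations $v-b$ with $v\in\mathsf V$ and $b\in\mathsf B$. Indeed, let $v_1-b_1=v_2-b_2$ with $v_1\neq v_2$. An equality $a_1+v_1=a_2+v_2$ would give $a_1+b_1=a_2+b_2$ with $b_1\neq b_2$, which is excluded. So the translates $\mathsf A+v_1$ and $\mathsf A+v_2$ are disjoint.

Define three disjoint sets of nuisance entries:
\begin{align*}
\mathsf S_1&=\mathsf A+\mathsf V',\\
\mathsf S_2&=(\mathsf U+\mathsf V)\setminus\mathsf S_1,\\
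\mathsf S_3&=(\mathsf U+\mathsf B)\setminus(\mathsf S_1\cup\mathsf S_2).
\end{align*}
Choose $(u,v,b)$ uniformly from $\mathsf U\times\mathsf V\times\mathsf B$. By the first part of Lemma~\ref{lem:collisions}, each of the events $u+v\in\mathsf S_1$ and $u+b\in\mathsf S_1$ has probability at most $s\nu/(TL)=O(L^{-1/2})$. By the second part, with $\mathsf W=\mathsf U$ and $\gamma=u$, the event $u+b\in\mathsf U+\mathsf V$ has probability at most $T\nu/(KL)=O(T/L)$.

Hence $(u+v,u+b)\in\mathsf S_2\times\mathsf S_3$ for $(1-o(1))T^2L$ triples. Such a pair determines $v-b$, so it comes from at most $s$ triples. Therefore $|\mathsf S_2||\mathsf S_3|\geq(1-o(1))T^2L/s$, and
\[
\nu\geq|\mathsf S_1|+|\mathsf S_2|+|\mathsf S_3|\geq sK+(2-o(1))T\sqrt{L/s}.
\]
This is the stated bound. By the inequality of arithmetic and geometric means, $cs+2/\sqrt s\geq3c^{1/3}$, with equality only at $s=c^{-2/3}$.
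\end{proof}

\end{document}
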